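\documentclass[reprint]{revtex4-2}

\usepackage{physics}
\usepackage{amsfonts}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exponential lifetime and storage capacity of thermalizing qubits beyond the Zeno limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeating a projective measurement is one of the simplest strategies for protecting information in an open quantum system. For a single thermalizing qubit with relaxation time $\tau$, its performance is known for any interval $\Delta$ between measurements, and the stored bit decays within a time $2\tau$ whatever the basis. We show that the same protocol behaves very differently on $N$ qubits. First, we construct a fixed basis of product states that stores a number of bits proportional to $N$ for a time exponential in $N$, at every finite temperature and every $\Delta$, including the Zeno limit. This basis is measured in three rounds of adaptive single-qubit measurements, while two rounds allow only a logarithmic lifetime. Second, we determine the largest rate at which any basis can store classical information. It is a regularized Holevo quantity, restricted to ensembles whose entropy is not increased by the noise, and time-dependent unital control cannot exceed it. The formula is single-letter for long intervals. For a thermal polarization $m$ it equals $m^2/[2(e^{\Delta/\tau}+1)]+\mathcal{O}(m^3)$ nats per qubit, uniformly in $\Delta$.
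\end{abstract}

\maketitle

\section{\label{sec:introduction}Introduction}

Any device that processes information with quantum systems must also keep it while those systems relax towards equilibrium. The standard remedies are demanding. Error correction needs multi-qubit gates and a steady supply of fresh ancillas \cite{terhal}, while dynamical decoupling needs pulses faster than the correlation time of the bath \cite{viola}.

The quantum Zeno effect suggests a more modest strategy, which is to repeat one projective measurement and discard its outcome \cite{misra,mobus,burgarth}. Zambon and Soares-Pinto \cite{zambon} solved this protocol for a bit stored in one thermalizing qubit, at any interval between measurements. They found that the success probability is bounded below by its Zeno limit and above by that of the free evolution. For one qubit, then, measuring never outperforms waiting.

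For many qubits, the obstacle is that a non-selective measurement is unital and cannot remove entropy. If the noise is depolarizing, $N$ qubits without fresh ancillas forget their input in a time $\mathcal{O}(\ln N)$ \cite{aharonov,pastawski}. Ben-Or, Gottesman and Hassidim \cite{benor} showed that non-unital noise can itself serve as a refrigerator, allowing exponentially long computations. Their idea has since been applied to local circuits \cite{shtanko} and to quantum reservoirs \cite{baumann}, and all these schemes rely on multi-qubit gates. As for storage rates, Ref.~\cite{muller} gives upper and lower bounds for quantum information under unitary control over a finite time, and Refs.~\cite{nayak,tanabe} treat memories with active repair. To our knowledge, it was not known whether single-qubit measurements can replace the gates, nor how many bits per qubit a thermal bath can sustain without fresh ancillas.

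Here, we answer both questions within the protocol of Ref.~\cite{zambon}. We give an unentangled basis with exponential lifetime and positive rate, show that it can be made local, and prove that its three rounds of adaptivity are necessary. We then obtain the storage capacity over all bases and evaluate it in the limits of high temperature and of long intervals.

\section{\label{sec:setup}Setup}

Consider $N$ qubits with gap $E$, each thermalizing independently at a temperature $T<\infty$ through the generalized amplitude damping channel $\mathcal{E}_t$ with relaxation time $\tau$. We define
\begin{equation}
\delta:=\frac{\Delta}{\tau},\quad a:=e^{-\delta/2},\quad m:=\tanh\frac{E}{2k_BT}.
\end{equation}
With the ground state $\ket{e_0}$ at $r_z=1$, the channel $\mathcal{E}_\Delta$ acts on Bloch vectors as
\begin{equation}
\label{eq:bloch}
(r_x,r_y,r_z)\mapsto\qty(ar_x,\,ar_y,\,a^2r_z+(1-a^2)m).
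\end{equation}

The experimenter fixes an orthonormal basis $\{\ket{v}\}$ of the $N$ qubits. After every interval $\Delta$, they apply the ideal and instantaneous measurement
\begin{equation}
\mathcal{M}(\rho)=\sum_v\ketbra{v}\rho\ketbra{v}.
\end{equation}
One of $K$ equally likely messages is encoded in the initial state, and $P_{\mathrm{suc}}$ is the probability of recovering it at time $t=k\Delta$. For $N=1$ and $K=2$, Ref.~\cite{zambon} gives
\begin{equation}
\label{eq:single}
P_{\mathrm{suc}}=\frac12+\frac12\qty[a\sin^2(2\theta)+a^2\cos^2(2\theta)]^{t/\Delta},
\end{equation}
where $\theta$ is the angle between the measured and pointer bases. This never exceeds $(1+e^{-t/2\tau})/2$.

An \textit{$r$-round measurement} measures every qubit once, in $r$ rounds. The qubits measured in a round, and their axes, may depend on the outcomes of earlier rounds. Two different outcome strings first differ at a qubit measured along the same axis in both. The procedure is therefore a measurement in a fixed orthonormal basis of product states. No outcome is kept from one application of $\mathcal{M}$ to the next. The measurement has \textit{fixed order} if the set of qubits in each round does not depend on the outcomes.

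Finally, fix $\Delta$. A rate $R$ is achievable if, along some sequence $N\to\infty$, there are bases and encodings with $\ln K\ge RN$ and $P_{\mathrm{suc}}\to1$ at storage times $t_N\to\infty$. The \textit{storage capacity} $C$ is the supremum of the achievable rates. All entropies are in nats.

\section{\label{sec:results}Results and Discussion}

\subsection{\label{subsec:dynamics}Effective dynamics}

A qubit measured along $\hat{x}$ can reveal the sign of $r_x$, but loses it over time. A qubit measured along one of the tilted axes
\begin{equation}
\hat{n}_s=(s,0,1)/\sqrt2,\qquad s=\pm1,
\end{equation}
is instead driven by the bath towards a state whose $r_x$ has sign $s$. We let each qubit alternate between these two roles, with the noise deciding when.

Group $N=2n$ qubits into $n$ cells, each with a \textit{coin} and a \textit{data} qubit. Choose $K$ words $s(\mu)\in\{\pm1\}^n$, any two differing in at least $d$ positions. The measurement has three rounds.
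\begin{enumerate}
\item Measure every coin along $\hat{x}$. The data qubit is called a \textit{reader} if the outcome is $+1$, and a \textit{writer} otherwise.
\item Measure every reader along $\hat{x}$. Let $y_j$ be the outcome in cell $j$, with $y_j=0$ for writers.
\item Let $\hat\mu$ maximize $\sum_js_j(\mu)y_j$, breaking ties by a fixed rule. Measure the writer in cell $j$ along $\hat{n}_s$ with $s=s_j(\hat\mu)$.
\end{enumerate}
To store $\mu$, prepare each coin along $\pm\hat{x}$ at random, each reader along $s_j(\mu)\hat{x}$, and each writer along $\hat{n}_{s_j(\mu)}$. The state is separable at all times, and neither the basis nor the encoding depends on $\Delta$ or $T$.

Define the \textit{reference process} by replacing $\hat\mu$ with the true $\mu$ in the third round. Its cells are independent Markov chains. Consider a cell with sign $s$ and data outcome $o=\pm1$ at step $k$, and set
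\begin{equation}
u_k:=\mathbb{E}\qty[s\,o\,\mathbf{1}_{\mathrm{reader}}],\qquad v_k:=\mathbb{E}\qty[o\,\mathbf{1}_{\mathrm{writer}}].
\end{equation}
The coin remains unbiased and flips with probability $(1-a)/2$ per step. By Eq.~\eqref{eq:bloch}, the mean of the next data outcome is
\begin{equation}
\begin{array}{ll}
ao & \text{reader to reader},\\
aso/\sqrt2 & \text{writer to reader},\\
\qty[aso+(1-a^2)m]/\sqrt2 & \text{reader to writer},\\
(a+a^2)o/2+(1-a^2)m/\sqrt2 & \text{writer to writer}.
\end{array}
\end{equation}
Averaging over the coin yields
\begin{subequations}
\label{eq:recurrence}
\begin{align}
u_{k+1}&=\frac{a(1+a)}{2}u_k+\frac{a(1-a)}{2\sqrt2}v_k,\\
v_{k+1}&=\frac{a(1-a)}{2\sqrt2}u_k+\frac{a(1+a)^2}{4}v_k+\frac{(1-a^2)m}{2\sqrt2}.
\end{align}
\end{subequations}
The fixed point is $(u,v)$, with $v=\sqrt2(2+a)u/a$ and
\begin{equation}
\label{eq:signal}
u=\frac{a(1+a)\,m}{8+10a+4a^2+a^3}.
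\end{equation}
The ratio $u/am$ decreases with $a$, so
\begin{equation}
\frac{2am}{23}\le u\le\frac{am}{8}.
\end{equation}
The coefficients in Eq.~\eqref{eq:recurrence} are nonnegative, and $u_0=v_0=1/2$ exceed $u$ and $v$. Hence $u_k\ge u$ for all $k$. Notice that the signal survives the Zeno limit, where $u\to2m/23$.

\subsection{\label{subsec:psuc}Success probability}

The actual dynamics follows the reference process until the first step with $\hat\mu\ne\mu$. In Appendix~\ref{app:psuc} we bound the probability of this event and obtain the following.

\textbf{Result 1.} \textit{For every $\Delta>0$, the three-round measurement satisfies}
\begin{equation}
\label{eq:main}
1-P_{\mathrm{suc}}\le(K-1)\qty(1+\frac{nt}{\tau})e^{-du^2}.
\end{equation}

The prefactor involves $t/\tau$ rather than the number of measurements, so the bound persists as $\Delta\to0$. For a single bit we take two opposite words, and
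\begin{equation}
1-P_{\mathrm{suc}}\le\qty(1+\frac{Nt}{2\tau})\exp\qty(-\frac{Nm^2e^{-\delta}}{265}).
\end{equation}
In contrast with Eq.~\eqref{eq:single}, the lifetime grows exponentially with $N$ and now depends on the temperature.

For many bits, the Gilbert--Varshamov bound provides $e^{n/50}$ words with $d\ge2n/5$. Since $2u^2/5<1/50$, Eq.~\eqref{eq:main} gives an exponential lifetime at every rate below $u^2/5$. In particular, this holds at the rate
\begin{equation}
\label{eq:rate}
R_{\mathrm{prod}}=m^2e^{-\delta}/700.
\end{equation}

\subsubsection{Local measurements}

So far, each writer's axis depends on all the readers. This can be avoided by adapting the fault-tolerant memories of von Neumann and Taylor \cite{neumann,taylor} to expander codes \cite{sipser}, as shown in Appendix~\ref{app:local}.

\textbf{Result 2.} \textit{Fix $T<\infty$ and $\Delta_{\max}<\infty$. There are constants $c_1,c_2,c_3>0$ and, for a sequence $N\to\infty$, three-round measurements that store $c_1N$ bits with}
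\begin{equation}
1-P_{\mathrm{suc}}\le(1+c_2t/\tau)\,e^{-c_3N}
\end{equation}
\textit{for all $\Delta\le\Delta_{\max}$. The axis of each qubit depends on the outcomes of a fixed set of other qubits, whose size is bounded independently of $N$.}

\subsubsection{Three rounds are necessary}

In our construction, the coins decide which data qubits are measured first. Appendix~\ref{app:order} shows that such freedom is essential.

\textbf{Result 3.} \textit{For any $r$-round measurement of fixed order, and any encoding of one bit,}
\begin{equation}
\label{eq:order}
P_{\mathrm{suc}}\le\frac12+\frac N2\,a^{\lfloor(t/\Delta-1)/r\rfloor}.
\end{equation}

The lifetime is then $\mathcal{O}(r\Delta+r\tau\ln N)$. A two-round measurement always has fixed order, since its second round consists of the qubits left by the first. The optimal lifetime thus changes from at most logarithmic to exponential exactly at $r=3$.

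\subsection{\label{subsec:capacity}Storage capacity}

We now allow any basis. For a channel $\Lambda$ and a finite ensemble $\{p_x,\rho_x\}$ with average $\bar\rho$, let
\begin{equation}
S_{\mathrm{in}}:=\sum_xp_xS(\rho_x),\quad S_{\mathrm{out}}:=\sum_xp_xS(\Lambda(\rho_x)),
\end{equation}
where $S$ is the von Neumann entropy. We define
\begin{equation}
\label{eq:chi}
\chi^{\downarrow}(\Lambda):=\sup_{S_{\mathrm{out}}\le S_{\mathrm{in}}}\qty[S(\Lambda(\bar\rho))-S_{\mathrm{out}}].
\end{equation}
This is the Holevo quantity, restricted to ensembles whose average entropy is not increased by the noise. The following is proved in Appendix~\ref{app:capacity}.

\textbf{Result 4.} \textit{For all $\Delta>0$ and $0<T<\infty$,}
\begin{equation}
\label{eq:capacity}
C=\sup_{n\ge1}\frac1n\chi^{\downarrow}\qty(\mathcal{E}_\Delta^{\otimes n}).
\end{equation}
\textit{Every rate below $C$ is achieved by a fixed basis with $1-P_{\mathrm{suc}}\le(t/\Delta)e^{-cN}$ for some $c>0$. No higher rate is achievable even if $\mathcal{M}$ is replaced by arbitrary unital channels that change from step to step. Moreover, $C=\chi^{\downarrow}(\mathcal{E}_\Delta)$ whenever}
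\begin{equation}
\label{eq:eb}
\sinh(\Delta/2\tau)\ge\cosh(E/2k_BT).
\end{equation}

At a given interval, a single measurement repeated forever is therefore as good as any sequence of unitary circuits. The two limits below are derived in Appendix~\ref{app:limits}, using an entropy inequality from Appendix~\ref{app:entropy}.

\subsubsection{High temperature and the Zeno limit}

For every $\Delta$, including those that violate Eq.~\eqref{eq:eb},
\begin{equation}
\label{eq:hot}
\frac{m^2}{2(e^{\delta}+1)}\le C\le\frac{m^2}{2(e^{\delta}+1)}+\mathcal{O}(m^3),
\end{equation}
with an absolute implied constant. The lower bound holds at every temperature. As $\Delta\to0$, the capacity becomes $m^2/4+\mathcal{O}(m^3)$. To leading order, this is one half of the entropy deficit $m^2/2$ of a thermal qubit.

\subsubsection{Long intervals}

At any fixed $0<T<\infty$, as $\delta\to\infty$,
\begin{equation}
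\label{eq:long}
C=\tfrac12e^{-\delta}\,m\artanh m+\mathcal{O}(e^{-2\delta}).
\end{equation}
For all $\delta$ we also have
\begin{equation}
\label{eq:uniform}
C\le2e^{-\delta}\,m\artanh m.
\end{equation}
Comparing with Eq.~\eqref{eq:rate}, we see that the unentangled basis is within a constant factor of the capacity, uniformly in $\Delta$, as long as $E/k_BT$ is bounded.

\section{\label{sec:conclusion}Conclusions}

We have shown that a fixed non-selective measurement turns thermalizing qubits into a classical memory with positive rate and exponential lifetime, however often or rarely it is repeated. The bath removes the entropy, and three rounds of single-qubit measurements suffice to exploit it. We have also identified the optimal rate, which is set by a balance between the entropy that the noise adds and removes.

Some questions remain open. We do not know whether Eq.~\eqref{eq:capacity} is single-letter when Eq.~\eqref{eq:eb} fails. The recently announced additivity of the Holevo capacity of this channel \cite{openai} does not include our entropy constraint. Our capacity-achieving bases are not explicit and may be entangled, and the exact capacity of product bases is unknown. Finally, we have assumed ideal measurements, as in Ref.~\cite{zambon}, and faulty ones deserve a separate study.

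\appendix

\section{\label{app:psuc}Success probability}

Fix $\mu$, write $s_j=s_j(\mu)$, and work in the reference process. At step $k$, the variable $s_jy_j$ equals $0$ with probability $1/2$ and $\pm1$ with probability $1/4\pm u_k/2$. Choose $\lambda$ with $\tanh\lambda=2u$. As $u_k\ge u$,
\begin{equation}
\begin{aligned}
\mathbb{E}\,e^{-\lambda s_jy_j}&=\tfrac12+\tfrac12\cosh\lambda-u_k\sinh\lambda\\
&\le B:=\tfrac12+\tfrac12\sqrt{1-4u^2}\le e^{-u^2}.
\end{aligned}
\end{equation}
Since $u\le1/8$, we also have $e^{\lambda}/B\le2$.

If $\hat\mu=\mu'\ne\mu$, then $\sum_{i\in D}s_iy_i\le0$, where $D$ is the set of at least $d$ positions at which the two words differ. By independence, an error at step $0$ has probability at most $(K-1)B^d$.

A first error at a step $k\ge1$ also requires some $y_j$ to change at that step. For this, either the coin or a reader's outcome must flip, which has probability at most $1-a\le\delta/2$. For each $j$ and $\mu'$, independence gives
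\begin{equation}
\mathbb{E}\Big[\mathbf{1}_{y_j\,\mathrm{changes}}\prod_{i\in D}e^{-\lambda s_iy_i}\Big]\le\frac{\delta}{2}\,\frac{e^{\lambda}}{B}B^d\le\delta B^d.
\end{equation}
Summing over $j$, $\mu'$ and the $t/\Delta$ steps, and adding the term for step $0$, yields Eq.~\eqref{eq:main}.

\section{\label{app:local}Local measurements}

\textit{The code.} There are constants $c$ and $\alpha>0$ with the following property \cite{sipser,richardson}. For all large even $L$ there is a bipartite graph with $L$ bits of degree $c$ and $L/2$ checks of degree $2c$, in which every set $A$ of at most $\alpha L$ bits has a neighborhood of size $|\mathcal{N}(A)|\ge15c|A|/16$. The associated code has at least $2^{L/2}$ words, which we write with signs $\pm1$.

One decoding iteration flips every bit with more than half of its checks violated. If the wrong bits lie in $A$, after an iteration they lie in $\Gamma(A)$, the set of bits $i$ such that at least $c/2$ checks of $i$ meet $A\setminus\{i\}$. The map $\Gamma$ is monotone. Following Ref.~\cite{sipser}, we show that
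\begin{equation}
\label{eq:shrink}
|\Gamma(A)|\le|A|/4\quad\text{if }|A|\le\alpha L/2.
\end{equation}
Take $A$ nonempty, $F=\Gamma(A)\cap A$, and any $G\subseteq\Gamma(A)\setminus A$ with $|G|\le|A|$. Counting shared checks gives
\begin{equation}
|\mathcal{N}(A\cup G)|\le c|A|-c|F|/4+c|G|/2.
\end{equation}
Expansion then implies $|F|/4+7|G|/16\le|A|/16$. In particular $|G|=|A|$ is impossible, so we may take $G=\Gamma(A)\setminus A$, and Eq.~\eqref{eq:shrink} follows.

\textit{The measurement.} Assign a block of $b$ cells to each bit, so that $N=2bL$. The first two rounds are as before. The \textit{readout} of a block is the sign of the sum of its $y_j$, with ties counted as $+1$. Apply $g$ decoding iterations to the readouts, and call the resulting signs the \textit{controls}. The writers of a block with control $s$ are measured along $\hat{n}_s$. For constant $b$ and $g$, this is local in the sense of Result~2. The encoding is as before, with each cell carrying the sign of its block.

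\textit{Faults.} Let $u_*=2me^{-\Delta_{\max}/2\tau}/23\le u$. Divide the steps $k\ge1$ into windows of $w=\lceil u_*/8\delta\rceil$ steps, and choose $M$ with $e^{-(M-1)u_*/16}\le u_*/16$. We run the actual and reference processes with the same coins. Each data outcome is generated in both processes by comparing the same uniform random number with the Born probability. Under correct controls, two different data outcomes then remain different after a step with probability at most $a$, by Eq.~\eqref{eq:bloch}.

Call a cell \textit{unreliable} in the window starting at step $f$ if either of the following holds.
\begin{enumerate}
\item[(i)] Its reference value $y_j$ changes within the window.
\item[(ii)] The reference updates from step $f-Mw$ to step $f-1$ fail to merge the two possible data outcomes.
\end{enumerate}
We omit (ii) in the first $M$ windows. These events depend only on the randomness of that cell, and their total probability is at most
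\begin{equation}
(w-1)\delta/2+a^{Mw-1}\le u_*/8.
\end{equation}
Call a block with sign $s$ \textit{faulty} if more than $bu_*/6$ of its cells are unreliable, or if $\sum_jsy_j\le bu_*/2$ in the reference process at step $f$. In a given window, blocks are faulty independently. By Hoeffding's inequality, each is faulty with probability at most $2e^{-bu_*^2/288}$, and we choose $b$ to make this at most $\alpha/8$. More than $\alpha L/4$ blocks are then faulty with probability at most $e^{-\alpha^2L/32}$.

\textit{Stability.} Suppose that a block is not faulty and that its control was correct in the previous $M$ windows, or in all previous windows if there are fewer. Each reliable cell is then in the same state in both processes at step $f-1$. It is also a reader throughout the window or a writer throughout. Its actual $y_j$ therefore equals the reference value at step $f$ during the whole window, regardless of the current controls. Consequently,
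\begin{equation}
\sum_jsy_j>bu_*/2-2bu_*/6>0,
\end{equation}
and the readout stays correct.

Let $A_i$ be the set of blocks whose readout is wrong at some step of window $i$, and $F_i$ the set of faulty blocks. By monotonicity, all wrong controls in window $i$ lie in $\Gamma^g(A_i)$, so
\begin{equation}
A_i\subseteq F_i\cup\bigcup_{i-M\le i'<i}\Gamma^g(A_{i'}).
\end{equation}
Choose $g$ with $M4^{-g}\le1/2$. As long as $|F_i|\le\alpha L/4$ in every window, induction and Eq.~\eqref{eq:shrink} give $|A_i|\le\alpha L/2$. Iterating the decoder on the final readouts then recovers the message. There are at most $1+8t/(u_*\tau)$ windows, and a union bound proves Result~2.

\section{\label{app:order}Measurements of fixed order}

After the first measurement, the system is a Markov chain on outcome strings. Couple two copies of this chain with common uniform random numbers, as in Appendix~\ref{app:local}. The outcomes of the first $\ell$ rounds form a Markov chain by themselves, so once they agree in the two copies they agree forever.

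Suppose that the rounds before $\ell$ agree at some step. From that step on, each qubit in round $\ell$ has the same axes in both copies. Let $\hat{n}$ and $\hat{n}'$ be two consecutive axes. A disagreement in the qubit's outcome survives with probability
\begin{equation}
\abs{\hat{n}'\cdot\mathrm{diag}(a,a,a^2)\,\hat{n}}\le a,
\end{equation}
and an agreement is never lost. If round $\ell$ has $N_\ell$ qubits, it agrees after $w$ further steps except with probability $N_\ell a^w$. Summing over the rounds, the trace distance between the two encoded states after $1+rw$ steps is at most $Na^w$. This gives Eq.~\eqref{eq:order}.

\section{\label{app:capacity}Storage capacity}

We use the function
\begin{equation}
J(z):=z\artanh z+\tfrac12\ln(1-z^2),
\end{equation}
so that a qubit with Bloch vector $\vec{r}$ has entropy $\ln2-J(|\vec{r}|)$. Standard facts on entropy, typicality and gentle measurements can be found in Ref.~\cite{wilde}.

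\subsection{Upper bound}

Consider $k_N=t_N/\Delta$ steps with arbitrary unital channels, and let $\rho_{\mu,k}$ be the state after step $k$ for message $\mu$. Take the uniform ensemble of these states over $\mu$ and $0\le k<k_N$, with $\Lambda=\mathcal{E}_\Delta^{\otimes N}$. Unital channels do not decrease entropy, so $S(\Lambda(\rho_{\mu,k}))\le S(\rho_{\mu,k+1})$. The sum over $k$ telescopes, giving
\begin{equation}
S_{\mathrm{out}}-S_{\mathrm{in}}\le N\ln2/k_N.
\end{equation}
For each $k$, the Holevo bound and Fano's inequality show that the Holevo quantity of $\{\Lambda(\rho_{\mu,k})\}_\mu$ is at least $P_{\mathrm{suc}}\ln K-\ln2$. By concavity of $S$, the same holds for the pooled ensemble.

The maximally mixed input loses entropy $NJ_0$ under $\Lambda$, where $J_0=J((1-a^2)m)>0$. Adding it to the ensemble with weight $f=\ln2/(k_NJ_0)\to0$ enforces $S_{\mathrm{out}}\le S_{\mathrm{in}}$. By concavity again,
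\begin{equation}
\chi^{\downarrow}(\Lambda)\ge(1-f)(P_{\mathrm{suc}}\ln K-\ln2).
\end{equation}
Dividing by $N$ gives the upper bound in Eq.~\eqref{eq:capacity}.

\subsection{Lower bound}

Let $\Lambda=\mathcal{E}_\Delta^{\otimes n}$, and take an admissible ensemble with output Holevo quantity $\chi$. Adding the maximally mixed input with a small weight, we may assume $S_{\mathrm{out}}<S_{\mathrm{in}}$. Fix $0<R<\chi$. We store $K=\lceil e^{RL}\rceil$ messages in $N=nL$ qubits, and call a quantity \textit{negligible} if it is exponentially small in $L$, uniformly in the message. Data processing gives $\chi\le S(\bar\rho)-S_{\mathrm{in}}$, and hence
\begin{equation}
\label{eq:room}
R+S_{\mathrm{in}}<n\ln2,\qquad S(\bar\rho)>S(\Lambda(\bar\rho)).
\end{equation}

\textit{A code.} At any rate below $\chi$, a random code with letters drawn independently from $p_x$ has exponentially small expected error on the outputs of $\Lambda^{\otimes L}$ \cite{hayashi}. We start from a rate slightly above $R$ and discard bad words. This leaves $K$ words, each decoded with negligible error and each with letter frequencies within $\epsilon$ of $p_x$. Let $\rho_\mu$ be the corresponding product inputs.

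The state $\rho_\mu$ has polynomially many distinct eigenvalues. Let $\alpha_\mu$ be the normalized projector onto its eigenspace of largest weight, and $\beta_\mu=\Lambda^{\otimes L}(\alpha_\mu)$. Then
\begin{equation}
\label{eq:poly}
\alpha_\mu\le\mathrm{poly}(L)\,\rho_\mu,\quad\beta_\mu\le\mathrm{poly}(L)\,\Lambda^{\otimes L}(\rho_\mu).
\end{equation}
That eigenspace is typical, so $\alpha_\mu$ has rank $r_\mu=e^{L[S_{\mathrm{in}}+\mathcal{O}(\epsilon)]}$. Up to a negligible weight, $\beta_\mu$ lies in a typical subspace of dimension $r'_\mu\le e^{L[S_{\mathrm{out}}+\mathcal{O}(\epsilon)]}$. For small $\epsilon$, the ratio $r'_\mu/r_\mu$ is negligible, and Eq.~\eqref{eq:room} gives $\sum_\mu(r_\mu+r'_\mu)\le2^N$ for large $L$.

The $2K$ states $\alpha_\mu,\beta_\mu$ can be distinguished with negligible error. Indeed, $\bar\rho\ne\Lambda(\bar\rho)$ by Eq.~\eqref{eq:room}, so a threshold test on the empirical mean of a suitable $n$-qubit observable tells inputs from outputs. By Hoeffding's inequality and Eq.~\eqref{eq:poly}, its error is negligible, and so is the disturbance it causes. If the result is ``input'', we apply $\Lambda^{\otimes L}$. In both cases we then decode $\mu$.

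\textit{Orthogonal subspaces.} Call these $2K$ states $\vartheta_j$. Let $\{F_j\}$ be the POVM just described and $P_j$ the projectors onto the subspaces found above. For some negligible $\varepsilon$, both $\Tr(\vartheta_jF_j)$ and $\Tr(\vartheta_jP_j)$ are at least $1-\varepsilon$. We now use a variant of the square-root measurement. Define $W$ on $\bigoplus_j\mathrm{ran}P_j$ by the blocks $W_j=\sqrt{F_j}P_j$. Then $WW^\dagger\le1$, and $(1-\sqrt{F_j})^2\le1-F_j$ implies
\begin{equation}
\|W_j^\dagger\sqrt{\vartheta_j}\|_2\ge\sqrt{1-\varepsilon}-\sqrt{\varepsilon}.
\end{equation}
The domain of $W$ has dimension at most $2^N$, so $W=V|W|$ with $V$ an isometry. Using $(1-|W|)^2\le1-|W|^2$, we find that
\begin{equation}
\|(V^\dagger-W^\dagger)\sqrt{\vartheta_j}\|_2^2\le1-\|W_j^\dagger\sqrt{\vartheta_j}\|_2^2
\end{equation}
is negligible. The blocks of $V$ thus define mutually orthogonal projectors $\Pi_j=V_jV_j^\dagger$, with the same ranks as the $P_j$, such that $1-\Tr(\vartheta_j\Pi_j)$ is negligible.

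\textit{The basis.} Let $Q_\mu$ be the sum of the two projectors $\Pi_j$ belonging to $\alpha_\mu$ and $\beta_\mu$, and $\pi_\mu=Q_\mu/(r_\mu+r'_\mu)$. Then
\begin{equation}
\Tr(\sqrt{\alpha_\mu}\sqrt{\pi_\mu})=\sqrt{\frac{r_\mu}{r_\mu+r'_\mu}}\,\Tr(\alpha_\mu Q_\mu),
\end{equation}
so $\pi_\mu$ and $\alpha_\mu$ are negligibly far in trace distance. It follows that
\begin{equation}
\varepsilon_\mu:=\Tr[(1-Q_\mu)\Lambda^{\otimes L}(\pi_\mu)]
\end{equation}
is negligible. On the range of $Q_\mu$, diagonalize the operator $Q_\mu(\Lambda^{\otimes L})^\dagger(1-Q_\mu)Q_\mu$ and take the discrete Fourier transform of its eigenbasis. In the resulting basis, all diagonal entries equal $\varepsilon_\mu$. We use these vectors for every $\mu$ and complete them to a basis arbitrarily. Starting from any of them, each step leaves the range of $Q_\mu$ with probability exactly $\varepsilon_\mu$. Therefore $1-P_{\mathrm{suc}}\le(t/\Delta)\max_\mu\varepsilon_\mu$, and the rate $R/n$ is achievable.

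\subsection{Single-letter formula}

The Choi matrix of $\mathcal{E}_\Delta$ has a positive partial transpose if and only if $4a^2\le(1-m^2)(1-a^2)^2$, which is Eq.~\eqref{eq:eb}. A qubit channel with this property is a measurement followed by a preparation \cite{horodecki}. We condition on its outcomes, as in Refs.~\cite{shor,depalma}.

Take an admissible $n$-qubit ensemble with label $x$, and let $A_i$, $W_i$ and $B_i$ be the input, outcome and output of site $i$. Data processing gives
\begin{subequations}
\begin{align}
S(A_i|A_{<i},x)&\le S(A_i|W_{<i},x),\\
S(B_i|B_{<i},x)&\ge S(B_i|W_{<i},x).
\end{align}
\end{subequations}
Consider the one-qubit ensemble of conditional states of $A_i$, labeled by $(i,x,W_{<i})$ with $i$ uniform. By the chain rule, its input entropy is at least $S_{\mathrm{in}}/n$ and its output entropy is at most $S_{\mathrm{out}}/n$, so it is admissible. By subadditivity and concavity, its average output has entropy at least $S(B_1\cdots B_n)/n$. Hence $\chi^{\downarrow}(\mathcal{E}_\Delta^{\otimes n})\le n\chi^{\downarrow}(\mathcal{E}_\Delta)$.

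\section{\label{app:entropy}Entropy production}

We measure time $s$ in units of $\tau$. Let $\mathcal{L}_\zeta$ generate the thermalization of $N$ qubits towards the one-qubit state $\omega$ with polarization $\zeta$. Its jump operators are $A_i=\ketbra{e_0}{e_1}_i$ and $A_i^\dagger$, with rates $p=(1+\zeta)/2$ and $q=(1-\zeta)/2$. For $|\zeta|<1$ and $\nu>0$, we need the bound
\begin{equation}
\label{eq:mlsi}
\Sigma(\nu):=-\dv{s}D(\nu\|\omega^{\otimes N})\ge D(\nu\|\omega^{\otimes N}).
\end{equation}
The proof is the intertwining argument of Carlen and Maas for fermions \cite{carlen}, which we spell out for qubits.

In the eigenbasis of $\nu$,
\begin{equation}
\begin{aligned}
\Sigma(\nu)&=\sum_{i,\alpha,\beta}\abs{\mel{\alpha}{A_i}{\beta}}^2(p\nu_\beta-q\nu_\alpha)\ln\frac{p\nu_\beta}{q\nu_\alpha}\\
&=\sum_i\gamma\big(\xi_i(\nu);\,q\nu,\,pZ_i\nu Z_i\big).
\end{aligned}
\end{equation}
Here $Z_i$ is a Pauli operator, $\xi_i(\nu)=(pA_i\nu-q\nu A_i)Z_i$, and
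\begin{equation}
\gamma(\xi;\rho,\rho')=\int_0^\infty\Tr[\xi^\dagger(\rho+w)^{-1}\xi(\rho'+w)^{-1}]\dd{w}.
\end{equation}
The quantity $\gamma$ does not increase when one channel is applied to all three arguments. This is the monotonicity of the Kubo--Mori metric \cite{petz}, applied to the state $\rho\oplus\rho'$ and the tangent vector with off-diagonal blocks $\xi$ and $\xi^\dagger$.

Writing $\nu$ in blocks with respect to qubit $i$, we find
\begin{equation}
\xi_i(\nu)=\omega\otimes\nu_{10}+A\otimes(q\nu_{00}-p\nu_{11}).
\end{equation}
Under the channel on qubit $i$, the operator $\omega$ is invariant, $A$ and $\nu_{10}$ decay as $e^{-s/2}$, and $q\nu_{00}-p\nu_{11}$ decays as $e^{-s}$. The channels on the other qubits commute with $\xi_i$. Thus, for $\Phi=e^{s\mathcal{L}_\zeta}$,
\begin{equation}
\xi_i(\Phi(\nu))=e^{-s/2}\,\Phi(\xi_i(\nu)).
\end{equation}
Since $\Phi$ also commutes with conjugation by $Z_i$, we obtain $\Sigma(\Phi(\nu))\le e^{-s}\Sigma(\nu)$. Integrating over $s\ge0$ proves Eq.~\eqref{eq:mlsi}.

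Now set $I=\ln2-S(\nu)/N$ and $z=\sum_i\Tr(\nu Z_i)/N$. With $h=\artanh\zeta$,
\begin{equation}
\label{eq:relative}
D(\nu\|\omega^{\otimes N})/N=I-hz+\ln\cosh h.
\end{equation}
Under $\mathcal{L}_\zeta$ we have $\dot z=\zeta-z$, so Eq.~\eqref{eq:mlsi} reads $\dot I\le-[I-J(\zeta)]$. Under the zero-temperature generator $\mathcal{L}_1$, the inequality $\ln w\le w-1$ gives
\begin{equation}
\dot I=\frac1N\sum_{i,\alpha,\beta}\abs{\mel{\alpha}{A_i}{\beta}}^2\nu_\beta\ln\frac{\nu_\alpha}{\nu_\beta}\le z.
\end{equation}
For $-1<\zeta\le m<1$, the true generator is $\mathcal{L}_m=(1-\kappa)\mathcal{L}_\zeta+\kappa\mathcal{L}_1$, with $\kappa=(m-\zeta)/(1-\zeta)$. As $\dot I$ is linear in the generator, the true dynamics satisfies
\begin{equation}
\label{eq:family}
\dot I\le-(1-\kappa)[I-J(\zeta)]+\kappa z.
\end{equation}

\section{\label{app:limits}Limits of the capacity}

Let $\eta=e^{-\delta}$ and $g(w)=J(\sqrt{w})$. The power series of $g$ has positive coefficients, so $g$ is convex, and $g'(w)=\artanh(\sqrt{w})/(2\sqrt{w})\ge1/2$.

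\textit{Lower bounds.} Take the two equally likely Bloch vectors $(\pm r,0,\eta z_*)$, with $z_*=m/(1+\eta)$ and $r^2=m^2/(1+\eta)$. Their length is at most $m$. They are mapped to $(\pm ar,0,z_*)$, which have the same length, so the ensemble is admissible. Therefore
\begin{equation}
C\ge g(z_*^2+\eta r^2)-g(z_*^2)\ge\frac{\eta m^2}{2(1+\eta)}.
\end{equation}
This is the lower bound in Eq.~\eqref{eq:hot}. Expanding the middle expression for small $\eta$ gives the lower bound in Eq.~\eqref{eq:long}.

\textit{Upper bounds for all intervals.} Take an admissible $N$-qubit ensemble with output Holevo quantity $\chi$. Let $I(s)$ and $z(s)$ be the ensemble averages of $I$ and $z$ for $0\le s\le\delta$. All states have full rank for $s>0$, and the averages satisfy Eq.~\eqref{eq:family} by linearity. Subadditivity and concavity of $S$ give
\begin{equation}
G(s):=I(s)-J(z(s))\ge0,\qquad\chi/N\le G(\delta).
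\end{equation}
Admissibility means $I(\delta)\ge I(0)$. Choosing $\zeta=m$ in Eq.~\eqref{eq:family} yields $I(s)\le e^{-s}I(0)+(1-e^{-s})J(m)$. Together, these imply $I(s)\le J(m)$, and hence $|z(s)|\le m$, throughout the interval.

The Holevo quantity is at most the average relative entropy of the outputs to the thermal state. By Eqs.~\eqref{eq:mlsi} and \eqref{eq:relative}, with $h=\artanh m$,
\begin{equation}
\chi/N\le\eta\,[J(m)+hm+\ln\cosh h]=2\eta hm,
\end{equation}
which proves Eq.~\eqref{eq:uniform}.

For Eq.~\eqref{eq:hot} we may assume $m\le1/2$, since $C\le\ln2$. Choosing $\zeta=z(s)$ in Eq.~\eqref{eq:family} and using $\dot z=m-z$, we obtain
\begin{equation}
\dot G\le-G+\kappa G+(m-z)\qty(\frac{z}{1-z}-\artanh z).
\end{equation}
As $\kappa\le2m$, $G\le J(m)\le m^2$ and $|z|\le m$, the last two terms are $\mathcal{O}(m^3)$. Thus
\begin{equation}
\label{eq:G}
G(\delta)\le\eta G(0)+(1-\eta)\mathcal{O}(m^3).
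\end{equation}
Write $z_0=z(0)$ and $z_1=\eta z_0+(1-\eta)m$. On $[-m,m]$ we have $J'(z)=z+\mathcal{O}(m^3)$, so admissibility gives
\begin{equation}
\begin{aligned}
G(0)-G(\delta)&\le J(z_1)-J(z_0)\\
&=\tfrac12(z_1^2-z_0^2)+(1-\eta)\mathcal{O}(m^4).
\end{aligned}
\end{equation}
The maximum of $z_1^2-z_0^2$ over $z_0$ is $(1-\eta)m^2/(1+\eta)$. Inserting this into Eq.~\eqref{eq:G} and dividing by $1-\eta$ yields
\begin{equation}
G(\delta)\le\frac{\eta m^2}{2(1+\eta)}+\mathcal{O}(m^3),
\end{equation}
which is the upper bound in Eq.~\eqref{eq:hot}.

\textit{Upper bound for long intervals.} For large $\delta$, Eq.~\eqref{eq:eb} holds and one-qubit ensembles suffice. An input $\vec{r}$ gives an output with $r_z'=m+\eta(r_z-m)$ and squared length $\eta(r_x^2+r_y^2)+r_z'^2=m^2+\mathcal{O}(\eta)$. Expanding $g$ around $m^2$, with brackets denoting ensemble averages,
\begin{equation}
\begin{aligned}
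\chi&\le\ev{g\qty(\eta(r_x^2+r_y^2)+r_z'^2)}-g\qty(\ev{r_z'}^2)\\
&=\eta\,g'(m^2)\ev{r_x^2+r_y^2}+\mathcal{O}(\eta^2).
\end{aligned}
\end{equation}
Admissibility gives $\ev{g(|\vec{r}|^2)}\le g(m^2)+\mathcal{O}(\eta)$, so by convexity $\ev{|\vec{r}|^2}\le m^2+\mathcal{O}(\eta)$. Since $m^2g'(m^2)=\tfrac12m\artanh m$, this completes the proof of Eq.~\eqref{eq:long}.

\end{document}
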